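\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref,cleveref}

\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cost}{cost}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Boolean Functions of Small Influence\\ on High-Dimensional Expanders and on $S_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a junta theorem for high-dimensional expanders. If $f$ is a Boolean function on a $\gamma$-product space with $k$ coordinates, its total influence is at most $K\E[f]$, and $\gamma \le c(K,\epsilon)/k$, then $f$ is $\epsilon\E[f]$-close to a pseudo-junta whose cost does not depend on $k$. The statement fails for $\gamma = 5\ln k/k$. Earlier dimension-free results required $\gamma$ to be exponentially small in $k$, and gave a density increment rather than an approximation.

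For the symmetric group we prove the same statement with the optimal cost $2^{O(K/\epsilon)}\E[f]$, which describes the poorly expanding subsets of the transposition graph at every density. We also prove Bourgain's tail theorem for $S_n$, with the sharp threshold $1/\sqrt{d}$.
\end{abstract}

\section{Introduction} \label{sec:intro}

Let $f\colon S_n \to \{0,1\}$ be close to a linear combination of the indicators $x_{a,j} = [\pi(a) = j]$. Filmus~\cite{Filmus21} proved that $f$ or $1-f$ is then close to a union of $O(n)$ cosets $\{\pi : \pi(a)=j\}$. Such a union can involve every entry of $\pi$, yet a random permutation lies in only $O(1)$ of its cosets.

Being nearly linear is a very strong assumption. On the Boolean cube, the theorems of Friedgut~\cite{Friedgut98} and Bourgain~\cite{Bourgain02} find structure under far weaker ones. This suggests three questions.
\begin{enumerate}
\item Can we describe the Boolean functions of bounded total influence on a domain with no symmetry at all, knowing only that it is a good spectral expander?
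\item On $S_n$, what is the best possible description of such functions, including those of tiny expectation?
\item On $S_n$, how close to degree $d$ does a Boolean function have to be for structure to appear?
\end{enumerate}

All three answers use Hatami's notion of a pseudo-junta~\cite{Hatami12}. Let $y = (y_1,\ldots,y_k)$ be a random vector with finite support; for $S_n$ we take $y_a = \pi(a)$. A \emph{term} $M$ is an assignment of values to $|M|$ of the coordinates, and $x_M$ is the indicator that $y$ satisfies $M$. For a family $\cM$ of terms, let $J_\cM(y)$ be the set of coordinates that appear in a term of $\cM$ satisfied by $y$, and let
\[
 \cost(\cM) = \E|J_\cM(y)|.
\]
A function is an \emph{$L$-pseudo-junta} if it is determined by $(x_M)_{M \in \cM}$ for some $\cM$ of cost at most $L$. For example, every function of the set of fixed points of $\pi$ is a $1$-pseudo-junta.

Following Gur, Lifshitz and Liu~\cite{GLL22}, we say that the distribution of $y$ is a \emph{$\gamma$-product} if
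\[
 |\Cov(u(y_i),v(y_l) \mid y_S)| \le \gamma \sqrt{\Var(u(y_i) \mid y_S) \Var(v(y_l) \mid y_S)}
\]
for all $S \subseteq [k]$, all values of $y_S$, all distinct $i,l \notin S$, and all functions $u,v$. Product spaces are the case $\gamma = 0$. The main example is a randomly ordered top face of a two-sided $\gamma$-local spectral expander, which may be a complex of bounded degree. By~\cite{ALOV19}, another is a sequence of $k$ distinct random elements of a random basis in any matroid of rank $n$, with $\gamma = 1/(n-k+1)$. The \emph{total influence} of a function on a $\gamma$-product is
\[
 I[f] = \sum_{i=1}^k \E \Var(f \mid y_{[k] \setminus \{i\}}).
\]

Our main theorem answers the first question.

\begin{theorem} \label{thm:hdx}
For all $K \ge 1$ and $0 < \epsilon \le 1/2$ there are $c,\Lambda > 0$ with the following property. Let $f$ be a Boolean function on a $\gamma$-product with $k$ coordinates, where $\gamma \le c/k$. If $I[f] \le K \E[f]$ then $\Pr[f \ne g] \le \epsilon \E[f]$ for some Boolean $\Lambda\E[f]$-pseudo-junta $g$.

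Moreover, $g$ is the rounding of a linear combination of its terms, which have size $O(K/\epsilon)$.
\end{theorem}

The proof also gives an analog of Bourgain's booster theorem~\cite[Appendix]{Friedgut99}. For small $\E[f]$, it says that a set which expands poorly is dense in some link of bounded size.

\begin{corollary} \label{cor:booster}
For every $K \ge 1$ there are $c,\delta > 0$ with the following property. Let $f$ be a Boolean function on a $\gamma$-product with $k$ coordinates, where $\gamma \le c/k$. If $0 < \E[f] \le 1/2$ and $I[f] \le K\E[f]$ then $|\E[f \mid x_M = 1] - \E[f]| \ge \delta$ for some term $M$ of size $O(K)$.
\end{corollary}

\Cref{thm:hdx} does not apply to $S_n$, where each entry is determined by the others. For $f\colon S_n \to \RR$ we define
\[
 I[f] = \frac{1}{2n} \sum_{t} \E\bigl[(f(\pi) - f(\pi t))^2\bigr],
\]
where $t$ runs over all transpositions. If $f$ is the indicator of $A$, then $I[f] \le K\E[f]$ means that at most $Kn|A|$ edges of the transposition graph leave $A$. When $\E[f] \le 1/2$, at least $n|A|/2$ edges always do~\cite{DS81}. A function has \emph{degree at most $d$} if it is a linear combination of $x_M$ with $|M| \le d$. We write $f^{\le d}$ for the projection of $f$ to these functions, and $f^{>d} = f - f^{\le d}$.

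\begin{theorem} \label{thm:sn-influence}
Let $K \ge 1$ and $0 < \epsilon \le 1/2$. If $f\colon S_n \to \{0,1\}$ satisfies $I[f] \le K\E[f]$ then $\Pr[f \ne g] \le \epsilon\E[f]$ for some Boolean $L$-pseudo-junta $g$, where $L = 2^{O(K/\epsilon)}\E[f]$.
\end{theorem}

\begin{theorem} \label{thm:sn-tail}
Let $d \ge 1$ and $0 < \epsilon \le 1/2$. If $f\colon S_n \to \{0,1\}$ satisfies $\|f^{>d}\|^2 \le \epsilon\E[f]/\sqrt{d}$ then $\Pr[f \ne g] = O(\epsilon\E[f])$ for some Boolean $L$-pseudo-junta $g$, where $L = 2^{O(d)}\epsilon^{-O(1)}\E[f]$.
\end{theorem}

\Cref{thm:hdx,thm:sn-influence} have a converse. If $g$ is determined by $\cM$ then
\begin{equation} \label{eq:locality}
 g(y) = g(y') \quad \text{whenever $y$ and $y'$ agree on $J_\cM(y) \cup J_\cM(y')$},
\end{equation}
since in that case $y$ and $y'$ satisfy the same terms. Hence a Boolean $L$-pseudo-junta has $I[g] \le L$, in both settings.

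The parameters leave little room for improvement. \Cref{thm:hdx} is false for $\gamma = 5\ln k/k$, the exponent $K/\epsilon$ in \Cref{thm:sn-influence} is optimal, and so is the factor $\sqrt d$ in \Cref{thm:sn-tail}. We have not tried to optimize the dependence of $c,\Lambda,\delta$ on $K,\epsilon$.

\paragraph{Background}
On the uniform cube, a Boolean function of total influence $K$ is $\epsilon$-close to a function of $2^{O(K/\epsilon)}$ coordinates~\cite{Friedgut98}. Bourgain~\cite{Bourgain02} reached a similar conclusion from a small Fourier tail, and Kindler, Kirshner and O'Donnell~\cite{KKO18} found the sharp threshold. For general product spaces, juntas no longer suffice. There the theory begins with Friedgut's sharp threshold theorem and Bourgain's booster theorem~\cite{Friedgut99}, and continues with Hatami's pseudo-junta theorem~\cite{Hatami12}. Keevash, Lifshitz, Long and Minzer~\cite{KLLM24} obtained density increments for functions of small expectation.

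Recently Liu and Meng~\cite{LM26} proved Friedgut's conjecture on DNF approximation. Filmus and Minzer~\cite{FM26} then obtained optimal bounds, as well as a tail theorem, for the biased cube, with additive error $\epsilon$. They remark, omitting the details, that their theorem on total influence extends to $S_n$. That remark anticipates the case of \Cref{thm:sn-influence} in which $\E[f]$ is bounded away from zero. Our results on $S_n$ have relative error at every density and include the tail theorem. They follow from a gluing statement, \Cref{thm:glue}, which applies to arbitrary real-valued functions.

Other work on $S_n$ treats functions that are linear~\cite{EFP11}, nearly linear~\cite{EFF1,EFF2,Filmus21}, or very sparse and close to low degree~\cite{EFF3}, and proves hypercontractivity for global functions~\cite{FKLM24,KL23}. Filmus~\cite{Filmus21} asked about approximating functions that are close to degree $d$ by Boolean functions of degree $d$. \Cref{thm:sn-tail} uses a larger class of approximators, and in exchange applies already at distance of order $1/\sqrt d$.

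On high-dimensional expanders, Dikstein, Dinur, Filmus and Harsha~\cite{DDFH24} proved an FKN theorem. Bafna, Hopkins, Kaufman and Lovett~\cite{BHKL22} and Gur, Lifshitz and Liu~\cite{GLL22} proved global hypercontractivity and deduced density increments, and Hopkins~\cite{Hopkins25} proved a booster theorem. These three works need $\gamma$ to be at least exponentially small in $k$; see~\cite{Hopkins26} for recent work toward weaker assumptions. We know of no earlier analog of Hatami's theorem for these domains, even for exponentially small~$\gamma$.

We expect that our assumption on $\gamma$ can be relaxed a little further.

\begin{conjecture}
\Cref{thm:hdx} holds with $c$ an absolute constant.
\end{conjecture}

\paragraph{Structure of the paper}
\Cref{sec:hdx} contains the proofs of \Cref{thm:hdx} and Corollary~\ref{cor:booster}. \Cref{sec:sn}, which is independent of it, contains the proofs of \Cref{thm:sn-influence,thm:sn-tail}. The examples showing tightness are in \Cref{sec:tight}.

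\paragraph{Notation}
We use standard facts about the cube from~\cite{ODonnell}. Unmarked norms are $L_2$ norms or the corresponding operator norms, and $O(\cdot)$ hides absolute constants. The indicator of a statement $P$ is $[P]$, and $S+i = S \cup \{i\}$. If $f$ is Boolean then the rounding of $g$ to $\{0,1\}$ differs from $f$ with probability at most $4\|f-g\|^2$. It therefore suffices to approximate $f$ in $L_2$ by a real-valued pseudo-junta.

\section{Approximation on high-dimensional expanders} \label{sec:hdx}

The proof of \Cref{thm:hdx} has three parts. First, in \Cref{sec:lowdeg}, we show that a function of small influence is close to its truncated Efron--Stein expansion. The components of this expansion are only approximately orthogonal, and there are too many of them to add up the errors one pair at a time. Instead we bound whole sums at once, by applying the Poincar\'e inequality of \Cref{sec:poincare} and passing to a link, where the degree is smaller.

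Second, in \Cref{sec:moments}, the same kind of induction gives a hypercontractive inequality. (For iterated Poincar\'e-type inequalities in the continuous setting, see~\cite{AW15}.) Third, in \Cref{sec:hdx-sparse}, we show that small values of the components carry little weight. This gives an approximating polynomial of bounded $\ell_1$ norm, which we sparsify in \Cref{sec:hdx-main}.

Throughout the section, $\theta = \gamma k \le 1/12$. The \emph{link} of $y_R$ is the conditional distribution of the remaining coordinates. Links and marginals of a $\gamma$-product are $\gamma$-products. Every lemma is proved for all $\gamma$-products with at most $k$ coordinates, and so can be applied to them. The letter $C$ denotes a quantity, changing from line to line, that depends only on the degrees involved.

\subsection{Poincar\'e inequality} \label{sec:poincare}

Let $E_S f = \E[f \mid y_S]$. We write $E_{-i}$ and $E_{-il}$ for conditioning on all coordinates except $i$, or except $i,l$. Let $L_i = 1 - E_{-i}$ and $\cL = \sum_i L_i$, so that $I[f] = \sum_i \|L_i f\|^2 = \ip{f}{\cL f}$. The definition of a $\gamma$-product implies that
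\begin{equation} \label{eq:gamma}
 \|(E_{S+i} - E_S)(E_{S+l} - E_S)\| \le \gamma \qquad \text{for distinct } i,l \notin S.
\end{equation}
The second part of the next lemma is well known (see~\cite{AL20}), but we also need the first.

\begin{lemma} \label{lem:poincare}
Every function $h$ satisfies
\begin{equation} \label{eq:bochner}
 \sum_{i \ne l} \|L_l L_i h\|^2 \le \|\cL h\|^2 - (1-6\theta) I[h].
\end{equation}
On functions of mean zero, all eigenvalues of $\cL$ are at least $1/2$. Consequently, if $h_i$ does not depend on $y_i$ for each $i$, then
\begin{equation} \label{eq:poincare}
 \Var h \le 2\sum_i \|h - h_i\|^2.
\end{equation}
\end{lemma}
\begin{proof}
Fix $i \ne l$. Let $U = E_{-i} - E_{-il}$, $V = E_{-l} - E_{-il}$ and $h' = h - E_{-il}h$. Then $h' = L_i h + UL_l h + UVh'$, so~\eqref{eq:gamma} gives $(1-\gamma)\|h'\| \le \|L_i h\| + \|L_l h\|$. Therefore
\[
 \|(L_lL_i - L_iL_l)h\| = \|(VU - UV)h'\| \le 3\gamma(\|L_i h\| + \|L_l h\|),
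\]
and so
\[
 \|L_lL_ih\|^2 = \ip{L_lL_ih}{L_ih} \le \ip{L_lh}{L_ih} + 3\gamma(\|L_ih\| + \|L_lh\|)\|L_ih\|.
\]
Summing over $i \ne l$ gives~\eqref{eq:bochner}. Applied to an eigenfunction, it shows that every nonzero eigenvalue is at least $1-6\theta \ge 1/2$.

If $\cL h = 0$ then $h = E_{-i}h$ for all $i$. By~\eqref{eq:gamma}, $h = E_{S+i}h = E_{S+l}h$ implies $h = E_Sh$, so downward induction on $|S|$ shows that $h$ is constant. Finally, \eqref{eq:poincare} follows from $\|L_ih\| \le \|h-h_i\|$.
\end{proof}

\subsection{Low-degree representation} \label{sec:lowdeg}

An \emph{array of degree $j$} is a collection $b = (b_S)_{|S|=j}$ in which $b_S$ is a function of $y_S$. Its norm is given by $\|b\|^2 = \sum_S \|b_S\|^2$. We write $b^{(i)}$ for the array obtained by zeroing $b_S$ whenever $i \notin S$. For $R \subseteq S$, define
\[
 Z_S^R = \sum_{R \subseteq T \subseteq S} (-1)^{|S \setminus T|} E_T, \qquad A_j^R b = \sum_{S \supseteq R} Z_S^R b_S.
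\]
We omit the superscript when $R = \emptyset$, and write $A_j^i$ when $R = \{i\}$. The adjoint of $A_j$ sends $f$ to the array $(Z_Sf)_{|S|=j}$ of its Efron--Stein components. Three facts are immediate from the definitions.
\begin{itemize}
\item If $j \ge 1$ then $\E[A_jb] = 0$.
\item If $i \notin R$ then $A_j^Rb - A_j^{R+i}b$ does not depend on $y_i$. In particular, $L_iA_j = L_iA_j^i$.
\item In the link of $y_R$, the function $A_j^Rb$ is the result of applying the operator $A_{j-|R|}$ of the link to the array $(b_{R \cup U}(y_R,\cdot))_U$.
\end{itemize}

\begin{lemma} \label{lem:bounded}
$\|A_j\|^2 \le 2^j j!$.
\end{lemma}
\begin{proof}
This is clear for $j = 0$. For $j \ge 1$, \eqref{eq:poincare} and induction in the links give
\[
 \|A_jb\|^2 \le 2\sum_i \|A_j^ib\|^2 \le 2^j(j-1)!\sum_i \|b^{(i)}\|^2 = 2^jj!\,\|b\|^2. \qedhere
\]
\end{proof}

The next lemma is the key estimate. In a product space its left-hand side vanishes.

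\begin{lemma} \label{lem:commute}
Let $b^1,\ldots,b^k$ be arrays of degree $j \ge 1$, where $b^i$ is supported on sets containing $i$. Then
\[
 \Bigl\| \sum_i A_jb^i - \sum_i L_iA_j^ib^i \Bigr\| \le C\theta \Bigl(\sum_i \|b^i\|^2\Bigr)^{1/2}.
\]
\end{lemma}
\begin{proof}
We have $A_jb^i - L_iA_j^ib^i = E_{-i}A_jb^i$. By Cauchy--Schwarz, it suffices to prove that every array $b$ supported on sets containing $i$ satisfies
\begin{equation} \label{eq:drift}
 \|E_{-i}A_jb\| \le C\gamma\sqrt{k}\,\|b\|.
\end{equation}
We use induction on $j$. Let $P = A_jb$. The function $E_{-i}P$ has mean zero, so applying~\eqref{eq:poincare} to the marginal on $[k] \setminus \{i\}$ gives
\[
 \|E_{-i}P\|^2 \le 2\sum_{l \ne i} \|(E_{-i} - E_{-il})P\|^2.
\]
Fix $l \ne i$ and write $P = P' + A_j^lb$. Since $P'$ does not depend on $y_l$, \eqref{eq:gamma} and Lemma~\ref{lem:bounded} give
\[
 \|(E_{-i} - E_{-il})P'\| \le \gamma\|P'\| \le C\gamma\|b\|.
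\]
The summand $A_j^lb$ vanishes if $j = 1$. Otherwise, the induction hypothesis in the links of $y_l$ gives
\[
 \|(E_{-i} - E_{-il})A_j^lb\| \le \|E_{-i}A_j^lb\| \le C\gamma\sqrt k\,\|b^{(l)}\|.
\]
Since $\sum_l \|b^{(l)}\|^2 = j\|b\|^2$, squaring and summing over $l$ proves~\eqref{eq:drift}.
\end{proof}

\begin{lemma} \label{lem:eigen}
$\|(\cL - j)A_j\| \le C\theta$. Furthermore, if $b_j$ is an array of degree $j$ for each $j < d$, then
\begin{equation} \label{eq:upper}
 \Bigl\|\sum_{j<d} A_jb_j\Bigr\|^2 \le (1+C\theta)\sum_{j<d}\|b_j\|^2.
\end{equation}
\end{lemma}
\begin{proof}
The first claim is trivial for $j=0$, and otherwise it is Lemma~\ref{lem:commute} with $b^i = b^{(i)}$. It implies that
\[
 j\|A_jb\|^2 \le I[A_jb] + C\theta\|b\|^2 \le \sum_i \|A_j^ib\|^2 + C\theta\|b\|^2,
\]
so induction in the links gives $\|A_j\|^2 \le 1 + C\theta$. It also implies that $\|A_m^*A_j\| \le C\theta$ for $m \ne j$, because
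\[
 (j-m)A_m^*A_j = ((\cL-m)A_m)^*A_j - A_m^*(\cL-j)A_j.
\]
These two bounds give~\eqref{eq:upper}.
\end{proof}

We now show that the operators $A_j$ account for all small eigenvalues of $\cL$.

\begin{lemma} \label{lem:complete}
For every function $f$ and every $d \ge 1$,
\[
 \Bigl\|f - \sum_{j<d} A_jA_j^*f\Bigr\|^2 \le \frac{I[f]}{d} + C\theta\|f\|^2.
\]
\end{lemma}
\begin{proof}
We first prove by induction on $d$ that every function $g$ satisfies
\begin{equation} \label{eq:lower}
 I[g] + \sum_{j<d}(d-j)\|A_j^*g\|^2 \ge (d - C\theta)\|g\|^2.
\end{equation}
The case $d = 0$ is trivial. Assume~\eqref{eq:lower} for $d$. Since $A_0^*g = \E[g]$, and $A_j^*$ annihilates constants for $j \ge 1$, it suffices to prove the case $d+1$ when $\E[g] = 0$. Let $h = \cL^{-1/2}g$. Then $I[h] = \|g\|^2$, $\|\cL h\|^2 = I[g]$ and $\|h\|^2 \le 2\|g\|^2$.

Apply~\eqref{eq:lower} to $L_ih$ in the link of $y_i$, average over $y_i$, and sum over $i$. This gives
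\begin{equation} \label{eq:lower-links}
 \sum_{i \ne l}\|L_lL_ih\|^2 + \sum_{j=1}^d (d+1-j)\sum_i \|(A_j^i)^*L_ih\|^2 \ge (d - C\theta)\|g\|^2.
\end{equation}
By~\eqref{eq:bochner}, the first sum is at most $I[g] - (1-6\theta)\|g\|^2$. For the second sum, taking adjoints in Lemma~\ref{lem:commute} gives
\[
 \Bigl(\sum_i \|(A_j^i)^*L_ih\|^2\Bigr)^{1/2} \le \Bigl(\sum_i \|(A_j^*h)^{(i)}\|^2\Bigr)^{1/2} + C\theta\|h\| = \sqrt j\,\|A_j^*h\| + C\theta\|h\|.
\]
We have $|\sqrt{j/\lambda} - 1| \le |\lambda - j|$ for $\lambda \ge 1/2$ and $j \ge 1$. Lemma~\ref{lem:eigen} therefore shows that $\|\sqrt j\,\cL^{-1/2}A_j - A_j\| \le C\theta$, and so $\sqrt j\,\|A_j^*h\| \le \|A_j^*g\| + C\theta\|g\|$. Altogether,
\[
 \sum_i \|(A_j^i)^*L_ih\|^2 \le \|A_j^*g\|^2 + C\theta\|g\|^2.
\]
Substituting both bounds in~\eqref{eq:lower-links} gives~\eqref{eq:lower} for $d+1$.

Now let $X = 1 - \sum_{j<d}A_jA_j^*$. By~\eqref{eq:upper}, the eigenvalues of $X$ lie in $[-C\theta,1]$, so $\|Xf\|^2 \le \ip{f}{Xf} + C\theta\|f\|^2$. By~\eqref{eq:lower}, $d\ip{f}{Xf} \le I[f] + C\theta\|f\|^2$.
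\end{proof}

\subsection{Fourth moments} \label{sec:moments}

The \emph{weights} of an array $b$ of degree $j$ are the functions
\[
 w_R = E_R\sum_{S \supseteq R} b_S^2 \qquad (|R| \le j).
\]
Note that $w_\emptyset = \|b\|^2$ and $\sum_R \E[w_R] = 2^j\|b\|^2$. The weights play the role of the generalized influences of~\cite{KLLM24}, and the following lemma is a form of global hypercontractivity.

\begin{lemma} \label{lem:hyper}
For every array $b$ of degree $j$, both $\E[(A_jb)^4]$ and $\E[(\sum_S b_S^2)^2]$ are at most $C\sum_R \|w_R\|^2$.
\end{lemma}
\begin{proof}
Let $\Sigma = \sum_R\|w_R\|^2$ and $P_R = A_j^Rb$, and define
\[
 G_r = \sum_{|R|=r}P_R^2, \qquad G_{r,i} = \sum_{|R|=r,\ R \ni i}P_R^2.
\]
We show that $\|G_r\|^2 \le C\Sigma$ for all $r$. The cases $r=0$ and $r=j$ are the lemma.

We use induction on $j$, the case $j=0$ being trivial. In the link of $y_i$, the function $G_{r,i}$ is the function $G_{r-1}$ of an array of degree $j-1$, whose weights are the $w_R$ with $R \ni i$. Hence $\sum_i\|G_{r,i}\|^2 \le C\Sigma$ for all $r$. Also, Lemma~\ref{lem:bounded} in the links gives $\E[G_r] \le Cw_\emptyset$.

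The function $\sum_{|R|=r,\, i \notin R}(P_R - P_{R+i})^2$ does not depend on $y_i$, and it differs from $G_r$ by at most
\[
 G_{r,i} + 2\sqrt{G_rG_{r+1,i}} + G_{r+1,i}.
\]
Since $\sum_i G_{r+1,i} = (r+1)G_{r+1}$, inequality~\eqref{eq:poincare} gives
\[
 \|G_r\|^2 \le C\Sigma + C\|G_r\|\|G_{r+1}\|.
\]
Thus $\|G_r\|^2 \le C\Sigma + C\|G_{r+1}\|^2$. As $G_{j+1} = 0$, downward induction on $r$ finishes the proof.
\end{proof}

\begin{lemma} \label{lem:square}
Let $f$ be Boolean, let $c_S = Z_Sf$, and let $V_j = \sum_{|S| \le j}c_S^2$. Then $\|V_j\|^2 \le C\E[f]$.
\end{lemma}
\begin{proof}
We use induction on $j$, starting from $V_0 = \E[f]^2$. Let $w_R$ be the weights of the array $A_j^*f = (c_S)_{|S|=j}$, and let $W = \sum_Rw_R$. Then $V_j \le V_{j-1} + W$, and $\E[W] \le C\E[f]$ by Lemma~\ref{lem:bounded}.

For each $r$, the weight of the array $(\sqrt{w_R})_{|R|=r}$ at a set $T$ is at most $2^jw_T$. Applying Lemma~\ref{lem:hyper} to these arrays gives $\|W\|^2 \le C\sum_R\|w_R\|^2$.

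M\"obius inversion gives $E_T = \sum_{T' \subseteq T}Z_{T'}$, from which it follows that for $R \subseteq S$,
\[
 c_S = Z_S^Rf - \sum_{R' \subsetneq R}c_{R' \cup (S \setminus R)}.
\]
Fix $R$. By Lemma~\ref{lem:bounded} in the link of $y_R$, we have $E_R\sum_{S \supseteq R}(Z_S^Rf)^2 \le CE_R[f^2] \le C$, where $|S| = j$. The sets $R' \cup (S \setminus R)$ are distinct and have size less than $j$. Hence $w_R \le C(1 + E_RV_{j-1})$, and so
\[
 \|W\|^2 \le C\sum_R\E[w_R(1+V_{j-1})] \le C\E[f] + C\|W\|\|V_{j-1}\|.
\]
By the induction hypothesis, $\|W\|^2 \le C\E[f]$.
\end{proof}

\subsection{Sparse representation} \label{sec:hdx-sparse}

In product spaces, the following lemma goes back to Bourgain~\cite[Appendix]{Friedgut99}. Its first step, the division into heavy and light coordinates, follows Filmus and Minzer~\cite{FM26}.

\begin{lemma} \label{lem:small}
For all $j \ge 0$, $K \ge 1$ and $\eta > 0$ there is $\delta > 0$ such that the following holds. If $f$ is Boolean, $I[f] \le K\E[f]$ and $c = A_j^*f$, then
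\[
 \sum_{|S|=j}\E\bigl[c_S^2\,[|c_S| \le \delta]\bigr] \le (\eta + C\theta)\E[f].
\]
\end{lemma}
\begin{proof}
Let $\alpha = \E[f]$. If $j=0$ then $c_\emptyset = \alpha$ and we can take $\delta = \eta$, so assume that $j \ge 1$. Let $w_R$ be the weights of $c$, and let $\tau > 0$ be a parameter. Call $R$ \emph{heavy} at $y$ if $w_R(y) > \tau$, and let $J(y)$ be the union of the heavy sets. Since $\|c\|^2 \le C\alpha$, Markov's inequality gives $\E|J| \le C\alpha/\tau$.

Call $i \in S$ \emph{light in $S$} if there is no heavy $R$ with $i \in R \subseteq S$. This depends only on $y_S$. Define
\[
 b_S^i = c_S\,[i \text{ is the least element that is light in } S], \qquad b = \sum_ib^i.
\]
Then $\sum_i\|b^i\|^2 = \|b\|^2 = \ip{c}{b} \le C\alpha$.

For $R \ni i$, the weight of $b^i$ at $R$ vanishes where $R$ is heavy, and is at most $w_R \le \tau$ elsewhere. Lemma~\ref{lem:hyper}, applied in the links of $y_i$, therefore gives $\E[(A_j^ib^i)^4] \le C\tau\|b^i\|^2$. Since $f$ is Boolean, $\E|L_if|^{4/3} \le \E|L_if| = 2\|L_if\|^2$. Lemma~\ref{lem:commute} and H\"older's inequality now give
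\[
 \|b\|^2 = \ip{f}{A_jb} \le \sum_i\ip{L_if}{A_j^ib^i} + C\theta\alpha \le (2K\alpha)^{3/4}(C\tau\alpha)^{1/4} + C\theta\alpha.
\]

If $S \not\subseteq J(y)$ then $c_S(y) = b_S(y)$. It remains to consider the sets $S \subseteq J(y)$. Let $m$ be a second parameter. The points with $|J(y)| \le m$ contribute at most
\[
 \delta^2m^j\Pr[J \ne \emptyset] \le C\delta^2m^j\alpha/\tau.
\]
By Lemma~\ref{lem:square}, the remaining points contribute at most
\[
 \|V_j\|\Pr[|J| > m]^{1/2} \le C\alpha/\sqrt{\tau m}.
\]
The lemma follows by choosing $\tau$ small, then $m$ large, and then $\delta$ small.
\end{proof}

\subsection{Main theorem} \label{sec:hdx-main}

\begin{proof}[Proof of \Cref{thm:hdx}]
Let $\alpha = \E[f]$ and $d = \lceil 1000K/\epsilon \rceil$. For $j < d$, let $b_j$ be obtained from $A_j^*f$ by zeroing all values of magnitude at most $\delta$, and let $P = \sum_{j<d}A_jb_j$. If $\delta$ and $\theta$ are small enough in terms of $K$ and $\epsilon$, then Lemmas~\ref{lem:complete} and~\ref{lem:small}, together with~\eqref{eq:upper}, give $\|f-P\|^2 \le \epsilon\alpha/64$.

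We have $\sum_S\E|(b_j)_S| \le \|b_j\|^2/\delta \le C\alpha/\delta$, and conditional expectations do not increase $L_1$ norms. Expanding each $E_T(b_j)_S$ in the terms that assign values to $T$, we obtain
\begin{equation} \label{eq:l1}
 P = \sum_{|M|<d}p_Mx_M, \qquad \sum_M|p_M|\E[x_M] \le \Lambda_0\alpha, \qquad \|f-P\|^2 \le \epsilon\alpha/64,
\end{equation}
where $\Lambda_0$ depends only on $K$ and $\epsilon$.

We sparsify $P$ by sampling, as in Maurey's empirical method. Let $\zeta = \epsilon/(192\Lambda_0)$. Independently for each $M$, round $p_M$ to one of the two nearest multiples of $\zeta$, so that the result $\tilde p_M$ has expectation $p_M$. Then $\Var\tilde p_M \le \zeta|p_M|$ and $\Pr[\tilde p_M \ne 0] \le |p_M|/\zeta$. Let $\tilde P = \sum_M\tilde p_Mx_M$ and $\cM = \{M : \tilde p_M \ne 0\}$. By independence,
\[
 \E\|P - \tilde P\|^2 \le \zeta\Lambda_0\alpha = \epsilon\alpha/192, \qquad \E[\cost(\cM)] \le d\Lambda_0\alpha/\zeta.
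\]
For some outcome, neither quantity exceeds three times its bound. Then $\|f - \tilde P\|^2 \le \epsilon\alpha/16$, and we let $g$ be the rounding of $\tilde P$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:booster}]
Take $P$ from~\eqref{eq:l1} with $\epsilon = 1/2$. Since $\alpha/2 \le \Var f \le \alpha$, we have $\ip{f-\alpha}{P} \ge \alpha/2 - \alpha/8$. On the other hand,
\[
 \ip{f-\alpha}{P} \le \Lambda_0\alpha\max_{|M|<d}|\E[f \mid x_M=1] - \alpha|. \qedhere
\]
\end{proof}

\section{Approximation on the symmetric group} \label{sec:sn}

To prove \Cref{thm:sn-influence,thm:sn-tail}, we restrict $f$ to the random cubes used by Filmus~\cite{Filmus21}, approximate each restriction by a junta, and glue the juntas together. (Dinur, Filmus and Harsha~\cite{DFH24} follow the same outline on the biased cube.) The difficulty is that the gluing may lose only an absolute constant in the error, independent of the degree and of the size of the juntas.

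The facts about the cube are in \Cref{sec:cube}. The gluing theorem is stated in \Cref{sec:reduction} and proved in \Cref{sec:arrays,sec:light,sec:sn-sparse}. We combine them in \Cref{sec:sn-main}.

In this section a term is a partial matching $M \subseteq [n]^2$. Its \emph{rows} are the first coordinates of its elements.

\subsection{Junta theorems on the cube} \label{sec:cube}

We use the sharp form of Bourgain's theorem.

\begin{theorem}[\cite{KKO18}] \label{thm:kko}
Let $d \ge 1$ and $0 < \epsilon \le 1$. If $h\colon\{0,1\}^N \to \{0,1\}$ satisfies $\|h^{>d}\|^2 \le \epsilon/\sqrt d$, then $\|h-h'\|^2 = O(\epsilon)$ for some function $h'$ of $2^{O(d)}\epsilon^{-O(1)}$ coordinates.
\end{theorem}

We need versions of this theorem and of Friedgut's that scale with the size of $h$. Let $h_J$ be the projection of $h$ to the functions of the coordinates in $J$, and let $I[h] = \sum_S|S|\hat h(S)^2$.

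\begin{lemma} \label{lem:cube}
Let $h\colon\{0,1\}^N \to \{0,1\}$, $d \ge 1$ and $0 < \eta \le 1$.
\begin{enumerate}
\item[(a)] Some $J$ satisfies $|J| \le 2^{O(d)}I[h]$ and $\|h-h_J\|^2 \le 2I[h]/d$.
\item[(b)] Some $J$ satisfies $|J| \le 2^{O(d)}\eta^{-O(1)}\E[h]$ and $\|h-h_J\|^2 = O(\sqrt d\,\|h^{>d}\|^2 + \eta\E[h])$.
\end{enumerate}
\end{lemma}
\begin{proof}
By hypercontractivity, every function $u$ satisfies $\|u^{\le d}\|^2 \le 3^d\|u\|_{4/3}^2$.

(a) Let $I_t = \|L_th\|^2$. Since $L_th$ takes values in $\{0,\pm1/2\}$, we have $\|(L_th)^{\le d}\|^2 \le 2\cdot3^dI_t^{3/2}$. Let $J = \{t : 2\cdot3^d\sqrt{I_t} > 1/d\}$. Then $|J| \le 4d^29^dI[h]$, and
\[
 \|h-h_J\|^2 \le \|h^{>d}\|^2 + \sum_{t \notin J}\|(L_th)^{\le d}\|^2 \le 2I[h]/d.
\]

(b) If $\E[h] \le 9^{-d}/4$ then $\|h^{\le d}\|^2 \le \E[h]/2$. Thus $\|h\|^2 \le 2\|h^{>d}\|^2$, and we take $J = \emptyset$. Otherwise, let $\epsilon = \sqrt d\,\|h^{>d}\|^2 + \eta\E[h]$. If $\epsilon > 1$ we again take $J = \emptyset$, and if not we apply \Cref{thm:kko}. The powers of $\E[h]$ are absorbed in $2^{O(d)}$.
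\end{proof}

\subsection{Reduction to the cube} \label{sec:reduction}

A \emph{pairing} is a set $\sigma$ of $N = \lfloor n/2 \rfloor$ disjoint transpositions. It generates a group $H_\sigma \cong \{0,1\}^N$. A \emph{cube} is a coset $Q = \pi H_\sigma$, and its \emph{directions} are the elements of $\sigma$. A random cube is obtained from independent uniform $\pi$ and $\sigma$. A fixed transposition is one of its directions with probability $q$, where $1/n \le q \le 1/(n-1)$.

We write $\|\cdot\|_Q$ and $\ip{\cdot}{\cdot}_Q$ for the norm and inner product under the uniform measure on $Q$. Let $R_\tau f(\pi) = f(\pi\tau)$ and $D_t = 1 - R_t$. Then $R_\tau x_M = x_{\tau M}$, where $\tau M$ is obtained by applying $\tau$ to the rows of $M$. On a cube, each $x_{a,j}$ depends on at most one direction, so restricting to a cube does not increase the degree.

\begin{theorem} \label{thm:glue}
Let $d \ge 1$, $0 < \eta \le 1$, $n \ge 10d^2/\eta$ and $f\colon S_n \to \RR$. For each cube $Q$, let $J(Q)$ be a set of its directions, and let $h_Q = (f|_Q)_{J(Q)}$. Put
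\[
 \Delta = \E_Q\|f-h_Q\|_Q^2, \qquad L = \E_Q|J(Q)|.
\]
Then there are a family $\cM$ of terms of size at most $d$ and a linear combination $g$ of $(x_M)_{M \in \cM}$ such that
\[
 \|f^{\le d} - g\|^2 = O(\Delta + \eta\|f\|^2), \qquad \cost(\cM) \le 2^{O(d)}L/\eta^3.
\]
\end{theorem}

We keep this notation until the end of \Cref{sec:sn-sparse}.

\subsection{Low-degree representation} \label{sec:arrays}

An \emph{array} is now a vector $c = (c_M)_{|M| \le d}$ of real numbers, with $\|c\|^2 = \sum_Mc_M^2\E[x_M]$. Let $X_\ell c = \sum_{|M|=\ell}c_Mx_M$. The operator
\[
 P_\sigma^\ell = \sum_{T \subseteq \sigma,\ |T|=\ell}\ \prod_{t \in T}\frac{1-R_t}{2}\prod_{t \in \sigma \setminus T}\frac{1+R_t}{2}
\]
extracts Fourier level $\ell$ on each cube with pairing $\sigma$. Define
\[
 B_\sigma = \sum_{\ell \le d}\beta_\ell P_\sigma^\ell X_\ell, \qquad B = \E_\sigma B_\sigma, \qquad \text{where } \beta_\ell = \binom n\ell\Big/\binom N\ell \le 3^\ell.
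\]

Let $V_\lambda$ be the isotypic component of $L_2(S_n)$ indexed by the partition $\lambda$. Let $\Pi_\ell$ be the projection to the sum of the $V_\lambda$ with $\lambda_1 = n-\ell$. The functions of degree at most $\ell$ form the range of $\Pi_0 + \cdots + \Pi_\ell$~\cite{EFP11}. The remaining facts about representations that we use can be found in~\cite{Sagan}.

\begin{lemma} \label{lem:rep}
We have $B = \Theta\sum_{\ell \le d}\Pi_\ell X_\ell$ and $BB^* = \Theta^3$, where $\Theta$ acts on $V_\lambda$ as a scalar in $[1,1+2d/n]$ if $\lambda_1 \ge n-d$, and as zero otherwise. In particular, $\|B\|^2 \le 2$.
\end{lemma}
\begin{proof}
Let $\chi$ be a $\pm1$-valued character of a subgroup $G$. By Schur's lemma, the average of the projection $\E_{\tau \in G}\chi(\tau)R_\tau$ over its conjugates acts on $V_\lambda$ as $m/\dim\lambda$. Here $m$ is the multiplicity of $\chi$ in the restriction of the irreducible representation $\lambda$ to $G$.

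Let $\lambda = (n-\ell,\nu)$, where $\nu$ is a partition of $\ell \le d$. We have $X_\ell X_\ell^* = \sum_{|S|=\ell}\E[\,\cdot \mid \pi|_S]$, and each summand averages over a conjugate of $S_{n-\ell}$. By the branching rule, the trivial character of $S_{n-\ell}$ has multiplicity $\dim\nu$. Hence $X_\ell X_\ell^*$ acts on $V_\lambda$ as
\[
 \vartheta_\lambda = \binom n\ell\frac{\dim\nu}{\dim\lambda} = \prod_{j=1}^\ell\Bigl(1 + \frac{\nu'_j}{n-\ell-j+1}\Bigr),
\]
where $\nu'$ is the conjugate partition and we used the hook length formula. This lies between $1$ and $e^{d/(n-2d)} \le 1+2d/n$. We let $\Theta$ act on $V_\lambda$ as $\vartheta_\lambda$.

On functions of degree at most $\ell$, the operator $P_\sigma^\ell$ equals $\sum_{|T|=\ell}\prod_{t \in T}(1-R_t)/2$, and it annihilates functions of smaller degree. Each summand is the projection associated with the sign character of a conjugate of $S_2^\ell$. By Pieri's rule, the multiplicity of this character is the number of ways to dismantle $\lambda$ by removing $\ell$ vertical strips of size two and then single boxes. Only $\ell$ boxes lie below the first row, so each strip takes one of them and one box of the first row. Since $n \ge 3\ell$, the count is $\dim\nu$.

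Therefore $\beta_\ell\E_\sigma P_\sigma^\ell$ also acts on $V_\lambda$ as $\vartheta_\lambda$. This gives the formula for $B$, and then $BB^* = \Theta\sum_\ell\Pi_\ell X_\ell X_\ell^*\Pi_\ell\Theta = \Theta^3$.
\end{proof}

For $\phi\colon S_n \to [0,\infty)$, let $\phi^\sharp(\pi) = \E_\sigma\|\phi\|_{\pi H_\sigma}$. By Jensen's inequality, $\|\phi^\sharp\| \le \|\phi\|$.

\begin{lemma} \label{lem:weighted}
For every pairing $\sigma$ we have $\|B_\sigma\|^2 \le 18^d$. For every array $c$ and every $\phi \ge 0$,
\[
 \E[\phi\,(Bc)^2] \le 54^d\sum_Mc_M^2\E[\phi^\sharp x_M].
\]
\end{lemma}
\begin{proof}
Fix a cube $Q$ with pairing $\sigma$, and a set $T$ of $\ell$ directions. A term $M$ of size $\ell$ has a nonzero Fourier coefficient at $T$ only if $x_M|_Q$ is the indicator of a subcube that fixes the directions in $T$. The coefficient is then $\pm2^{-\ell}$, and $\|x_M\|_Q^2 = 2^{-\ell}$. There are $4^\ell$ such terms. By Cauchy--Schwarz and Parseval,
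\[
 \|B_\sigma c\|_Q^2 \le 18^d\sum_Mc_M^2\|x_M\|_Q^2.
\]
Averaging over the cubes with pairing $\sigma$ gives the first claim.

By hypercontractivity on $Q$, we have $\ip{\phi}{(B_\sigma c)^2}_Q \le 3^d\|\phi\|_Q\|B_\sigma c\|_Q^2$. The second claim follows by averaging over all cubes, since $(Bc)^2 \le \E_\sigma(B_\sigma c)^2$ and $\E_Q[\|\phi\|_Q\|x_M\|_Q^2] = \E[\phi^\sharp x_M]$.
\end{proof}

We also need a maximal inequality. We prove it by coupling $S_n$ with a product space, a device familiar from~\cite{FKLM24,KL23}.

\begin{lemma} \label{lem:maximal}
If $\psi \ge 0$ and $\psi^* = \max_{|S| \le d}\E[\psi \mid \pi|_S]$, then $\|\psi^*\|^2 \le 16^d\|\psi\|^2$.
\end{lemma}
\begin{proof}
Choose $z \in [n]^n$ uniformly, and let $r$ be the number of distinct values in $z$. Choose $\pi$ uniformly among the permutations that agree with $z$ in $r$ places. The joint distribution is invariant under relabeling rows and columns. Hence $\pi$ is uniform, and for $|S| = \ell \le d$,
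\begin{equation} \label{eq:agree}
 \Pr\bigl[z|_S = \pi|_S \bigm| \pi\bigr] = \E\binom r\ell\Big/\binom n\ell \ge \Bigl(\frac{\E[r]-d}{n}\Bigr)^\ell \ge 2^{-d},
\end{equation}
by convexity and $\E[r] \ge (1-1/e)n$.

Let $\tilde\psi(z) = \E[\psi(\pi) \mid z]$. For $|M| \le d$, \eqref{eq:agree} gives $\E[\tilde\psi(z)x_M(z)] \ge 2^{-d}\E[\psi(\pi)x_M(\pi)]$, while $\E[x_M(z)] \le \E[x_M(\pi)]$. Thus
\[
 \E[\psi \mid x_M(\pi) = 1] \le 2^d\E[\tilde\psi \mid x_M(z) = 1].
\]
Let $\Sigma(z)$ be the sum of squares of the Efron--Stein components of $\tilde\psi$. Then $\E[\Sigma] \le \|\psi\|^2$, and $\E[\tilde\psi \mid z|_S]^2 \le 2^d\Sigma(z)$ for $|S| \le d$. Given $\pi$, with probability at least $2^{-d}$ the point $z$ agrees with $\pi$ on a set attaining $\psi^*(\pi)$. In that case $\psi^*(\pi)^2 \le 8^d\Sigma(z)$.
\end{proof}

\subsection{Light terms} \label{sec:light}

For a row $a$, let $\phi_a(\pi)$ be the probability over $\sigma$ that some transposition in $J(\pi H_\sigma)$ moves $a$. Then
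\[
 \sum_a\|\phi_a^\sharp\|^2 \le \sum_a\E[\phi_a] = 2L.
\]
Let $\delta = \eta/(54^dd)$. Call a row $a$ of $M$ \emph{light} if $\E[\phi_a^\sharp \mid x_M=1] \le \delta$, and let $\cM_0$ consist of the terms of size at most $d$ with no light row. If $a \in J_{\cM_0}(\pi)$ then $(\phi_a^\sharp)^*(\pi) > \delta$, so Lemma~\ref{lem:maximal} gives
\begin{equation} \label{eq:cost0}
 \cost(\cM_0) \le 2\cdot16^dL/\delta^2.
\end{equation}

\begin{lemma} \label{lem:light}
Let $c$ be obtained from $B^*f$ by zeroing the entries in $\cM_0$. Then $\|c\|^2 = O(\Delta + \eta\|f\|^2)$.
\end{lemma}
\begin{proof}
Write $c = \sum_ac^a$, where $c^a$ is supported on the terms whose least light row is $a$, and let $u_a = Bc^a$. By Lemma~\ref{lem:weighted},
\begin{equation} \label{eq:light}
 \sum_a\E[\phi_au_a^2] \le 54^d\delta\|c\|^2 = \eta\|c\|^2/d.
\end{equation}
For $t = (a\,b)$ let $r_t = D_t(u_a+u_b)$. We test $f$ against
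\[
 \Gamma_\sigma = \sum_{t \in \sigma}r_t, \qquad \Gamma = \E_\sigma\Gamma_\sigma = q\sum_a\Bigl(nu_a - \sum_{b=1}^nR_{(a\,b)}u_a\Bigr),
\]
where $(a\,a)$ is the identity.

\emph{The mean of $\Gamma_\sigma$.} Suppose that $M = M' \cup \{(a,j)\}$ has size $\ell$, where $a$ is not a row of $M'$. The sum of $R_{(a\,b)}x_M$ over all $b$ that are not rows of $M'$ equals $x_{M'}$, which $\Pi_\ell$ annihilates. The operators $R_\tau$ commute with $\Theta$ and $\Pi_\ell$. By Lemma~\ref{lem:rep}, it follows that $\sum_bR_{(a\,b)}u_a = B\tilde c$, where $\tilde c$ is supported on terms having $a$ as a row, and
\[
 \tilde c_M = \sum_{b \ne a \text{ a row of } M}c^a_{(a\,b)M}.
\]
The map $c^a \mapsto \tilde c$ is the adjacency operator of a graph of degree less than $d$, whose edges join terms of equal size. So $\|\tilde c\| \le d\|c^a\|$. Since $\sum_a\|c^a\| \le \sqrt n\,\|c\|$ and $d/\sqrt n \le \sqrt\eta$, we get
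\[
 \|\Gamma - qnBc\| = O(\sqrt\eta\,\|c\|).
\]
As $1 \le qn \le 2$ and $\ip{f}{Bc} = \|c\|^2$, this gives
\begin{equation} \label{eq:mean}
 \|\Gamma\| = O(\|c\|), \qquad \ip{f}{\Gamma} \ge \|c\|^2 - O(\sqrt\eta\,\|f\|\|c\|).
\end{equation}

\emph{The variance of $\Gamma_\sigma$.} Consider the covariance matrix of the indicators $[t \in \sigma]$. Its rows sum to zero. Each row has a diagonal entry of at most $q$ and $2(n-2)$ entries equal to $-q^2$, and its remaining entries are equal to each other. Its absolute row sums, and hence its eigenvalues, are therefore at most $6q$. Thus
\[
 \E_\sigma\|\Gamma_\sigma - \Gamma\|^2 \le 6q\sum_t\|r_t\|^2 \le 48\sum_a\|u_a\|^2 \le 96\|c\|^2,
\]
and so $\E_\sigma\|\Gamma_\sigma\|^2 = O(\|c\|^2)$.

\emph{Correlation with the juntas.} Let $Q$ be a cube with pairing $\sigma$, and let $h_Q^{\le d}$ be the truncation of $h_Q$ on $Q$. Since $u_a$ has degree at most $d$,
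\[
 \ip{h_Q}{\Gamma_\sigma}_Q = \sum_{t = (a\,b) \in J(Q)}\ip{D_th_Q^{\le d}}{u_a+u_b}_Q.
\]
We have $\sum_t\|D_th_Q^{\le d}\|_Q^2 \le 4d\|f\|_Q^2$. Cauchy--Schwarz and~\eqref{eq:light} give
\[
 \E_Q\ip{h_Q}{\Gamma_\sigma}_Q \le 2\sqrt d\,\|f\|\Bigl(2\sum_a\E[\phi_au_a^2]\Bigr)^{1/2} = O(\sqrt\eta\,\|f\|\|c\|).
\]
Consequently,
\[
 \ip{f}{\Gamma} = \E_Q\ip{f-h_Q}{\Gamma_\sigma}_Q + \E_Q\ip{h_Q}{\Gamma_\sigma}_Q \le O\bigl(\sqrt\Delta + \sqrt\eta\,\|f\|\bigr)\|c\|.
\]
Comparing this with~\eqref{eq:mean} proves the lemma.
\end{proof}

\subsection{Sparse representation} \label{sec:sn-sparse}

We now finish the proof of \Cref{thm:glue}. The array $v = B^*f - c$ is supported on $\cM_0$, and $\|v\|^2 \le 2\|f\|^2$. Since $Bv = \Theta^3f - Bc$, Lemmas~\ref{lem:rep} and~\ref{lem:light} give
\[
 \|f^{\le d} - Bv\|^2 = O(\Delta + \eta\|f\|^2).
\]

The function $Bv$ may involve all terms, but it is an average of functions $B_\sigma v$ of small cost. We replace the average by a sample, as Filmus and Minzer~\cite{FM26} do on the biased cube.

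The function $B_\sigma v$ is a linear combination of the terms in $\cM_\sigma = \{\tau M : M \in \cM_0,\ \tau \in H_\sigma\}$. Suppose that $a \in J_{\cM_\sigma}(\pi)$. Then some $M \in \cM_0$ has $a$ or its partner in $\sigma$ as a row, and is satisfied at some point of $\pi H_\sigma$. Such a term is satisfied by at least a $2^{-d}$ fraction of this cube. Averaging over $\pi$ and summing over $a$ gives $\cost(\cM_\sigma) \le 2^{d+1}\cost(\cM_0)$.

Choose $s = \lceil 18^d/\eta \rceil$ independent pairings $\sigma_1,\ldots,\sigma_s$, and let $g = \frac1s\sum_iB_{\sigma_i}v$. By Lemma~\ref{lem:weighted},
\[
 \E\|g - Bv\|^2 \le 18^d\|v\|^2/s \le 2\eta\|f\|^2.
\]
Fix pairings for which $\|g-Bv\|^2 \le 2\eta\|f\|^2$, and let $\cM = \bigcup_i\cM_{\sigma_i}$. By~\eqref{eq:cost0},
\[
 \cost(\cM) \le s2^{d+1}\cost(\cM_0) \le 2^{O(d)}L/\eta^3.
\]
This proves \Cref{thm:glue}. \qed

\subsection{Main theorems} \label{sec:sn-main}

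Every Boolean $f$ is an $n\E[f]$-pseudo-junta, whose terms are the permutations in its support. This settles both theorems when $n < 10d^2/\eta$, for the values of $d,\eta$ used below. We may therefore apply \Cref{thm:glue}. Let $\alpha = \E[f] = \|f\|^2$.

\begin{proof}[Proof of \Cref{thm:sn-influence}]
Let $d = \lceil K/\epsilon \rceil$ and $\eta = 1/d$. We have $I[f] = \frac1n\sum_t\ip{f}{D_tf}$. The operator $\sum_tR_t$ acts on $V_\lambda$ as the sum of the contents of $\lambda$~\cite{DS81}, which is at most $\sum_i\binom{\lambda_i}{2} \le n(\lambda_1-1)/2$. Hence the eigenvalue of $\frac1n\sum_tD_t$ on $V_\lambda$ is at least $(n-\lambda_1)/2$, and
\[
 \|f^{>d}\|^2 \le 2I[f]/d \le 2\epsilon\alpha.
\]
Also,
\[
 \E_QI[f|_Q] = \frac q4\sum_t\|D_tf\|^2 \le I[f] \le K\alpha.
\]
Choosing $J(Q)$ by Lemma~\ref{lem:cube}(a), we get $\Delta \le 2\epsilon\alpha$ and $L \le 2^{O(d)}\alpha$. \Cref{thm:glue} gives a $2^{O(d)}\alpha$-pseudo-junta $g$ with $\|f-g\|^2 = O(\epsilon\alpha)$. It remains to round $g$ and to rescale $\epsilon$ by a constant.
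\end{proof}

\begin{proof}[Proof of \Cref{thm:sn-tail}]
Let $\eta = \epsilon$. Since $f^{\le d}$ has degree at most $d$ on every cube,
\[
 \E_Q\|(f|_Q)^{>d}\|_Q^2 \le \|f^{>d}\|^2 \le \epsilon\alpha/\sqrt d.
\]
Choosing $J(Q)$ by Lemma~\ref{lem:cube}(b), we get $\Delta = O(\epsilon\alpha)$ and $L \le 2^{O(d)}\epsilon^{-O(1)}\alpha$. Now apply \Cref{thm:glue} and round.
\end{proof}

\section{Tightness} \label{sec:tight}

In this section all pseudo-juntas are Boolean, and two Boolean functions are \emph{$\epsilon$-close} if they differ with probability at most $\epsilon$.

\subsection{High-dimensional expanders}

Let $k$ be large and odd, and let $\beta = \sqrt{4\ln k/k}$. Let $\mu_\pm$ be the product measure on $\{\pm1\}^k$ in which each coordinate has mean $\pm\beta$, and let $\mu = (\mu_+ + \mu_-)/2$. Every link of $\mu$ is a mixture of the same two kinds of product measure. So $\mu$ is a $\gamma$-product for $\gamma = \beta^2/(1-\beta^2) \le 5\ln k/k$.

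The majority function $f$ has expectation $1/2$ under $\mu$. A coordinate matters only when the others are tied, so $I[f] \le k(1-\beta^2)^{(k-1)/2} = o(1)$.

Suppose that an $L$-pseudo-junta $g$ is $1/4$-close to $f$. Couple $y \sim \mu_+$ and $y' \sim \mu_-$ monotonically, independently in each coordinate. Then $f(y) \ne f(y')$ with probability $1-o(1)$, so $g(y) \ne g(y')$ with probability at least $1/2 - o(1)$. Given either point, each coordinate differs in the other with probability at most $2\beta$. By~\eqref{eq:locality}, $\Pr[g(y) \ne g(y')] \le 4\beta L$. Hence $L = \Omega(\sqrt{k/\log k})$, and the conclusion of \Cref{thm:hdx} fails.

\subsection{The symmetric group}

We import examples from product spaces. Fix a product measure on $\{0,1\}^m$ with biases $p_1,\ldots,p_m \in (0,1)$, and a Boolean function $f$ on it. For $n \ge m$, let $\kappa(\pi) = ([\pi(i) \le p_in])_{i \le m}$ and $f_n = f \circ \kappa$.

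As $n \to \infty$, the distribution of $\kappa(\pi)$ tends to the product measure. Exchanging row $i \le m$ with a random row beyond $m$ has, in the limit, the effect of resampling coordinate $i$. Hence $\E[f_n] \to \E[f]$ and $I[f_n] \to I[f]$. Since $f^{\le d} \circ \kappa$ has degree at most $d$, also $\limsup\|f_n^{>d}\| \le \|f^{>d}\|$.

\begin{lemma} \label{lem:pullback}
Let $\epsilon,L > 0$. If $f_n$ is $\epsilon$-close to an $L$-pseudo-junta for infinitely many $n$, then $f$ is $3\epsilon$-close to a $3L$-pseudo-junta.
\end{lemma}
\begin{proof}
Choose $\rho \in S_n$ uniformly. Independently, for $i \le m$ and $b \in \{0,1\}$, choose $j_{i,b} \in [n]$ uniformly subject to $[j_{i,b} \le p_in] = b$. Let $a_{i,b} = \rho^{-1}(j_{i,b})$, and for $y \in \{0,1\}^m$ let
\[
 \pi_y = \rho\,(1\ a_{1,y_1})\cdots(m\ a_{m,y_m}).
\]
For random $y$, the tuple $(\rho,a_{1,y_1},\ldots,a_{m,y_m})$ is within $o(1)$ of uniform in total variation, and hence so is $\pi_y$. This remains true after conditioning on the event, of probability $1-o(1)$, that the $a_{i,b}$ are distinct and larger than $m$.

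On this event $\kappa(\pi_y) = y$. The images of the rows $i,a_{i,0},a_{i,1}$ depend only on $y_i$, and we say that $i$ \emph{owns} these rows. The images of all other rows do not depend on $y$.

Let $g_n$ approximate $f_n$ and be determined by $\cM$, and let $g(y) = g_n(\pi_y)$. Replace each $M \in \cM$ by all assignments to the owners of its rows under which $\pi_y$ satisfies $M$. The resulting family $\cM'$ determines $g$, and $|J_{\cM'}(y)| \le \min(m,|J_\cM(\pi_y)|)$. The expected error of $g$ is at most $\epsilon + o(1)$, and the expected cost of $\cM'$ is at most $L + o(1)$. Markov's inequality completes the proof.
\end{proof}

\paragraph{The cost in \Cref{thm:sn-influence}.}
Take $s \ge 2$ blocks of $r$ bits of bias $p$, where $(1-p)^r = 1/s$ and $r$ is so large that $p \le 1/s$. Let $h = 1$ if every block contains a one. Then $I[h] \le rp \le \ln s$.

Suppose that an $L'$-pseudo-junta $g$ is $1/10$-close to $h$. Choose $y$ conditioned on $h(y) = 1$, and obtain $y'$ by zeroing a random block. Then $y'$ is distributed as a random point conditioned on having exactly one zero block. Both conditioning events have probability at least $1/4$, so $\Pr[g(y) \ne g(y')] \ge 1/5$. Given either point, each coordinate differs in the other with probability at most $2/s$. By~\eqref{eq:locality}, $1/5 \le 16L'/s$, that is, $L' \ge s/80$.

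Now let $K \ge 2$ and $\epsilon \le 1/240$, and take $s = \lfloor e^{K/(240\epsilon)} \rfloor$. Let $f = u \vee (v \wedge h)$, where $u,v$ are new bits with biases $1/2$ and $60\epsilon$. Then $\E[f] \ge 1/2$ and $I[f] \le 1/2 + 30\epsilon\ln s < K/2$, so $I[f_n] \le K\E[f_n]$ for large $n$.

If these $f_n$ are $\epsilon$-close to $L$-pseudo-juntas, apply Lemma~\ref{lem:pullback} and restrict to $u=0$, $v=1$. This shows that $h$ is $1/10$-close to an $L/(10\epsilon)$-pseudo-junta. Hence $L \ge \epsilon s/8$, which is $2^{\Omega(K/\epsilon)}$ once $K/\epsilon$ is large.

\paragraph{The threshold in \Cref{thm:sn-tail}.}
Majority on $m$ unbiased bits has $\|f^{>d}\|^2 = O(1/\sqrt d)$, uniformly in $m$~\cite{ODonnell}. Suppose that \Cref{thm:sn-tail} held with $\sqrt d$ replaced by $o(\sqrt d)$, with any cost depending only on $d$ and $\epsilon$. By Lemma~\ref{lem:pullback}, majority would be $1/10$-close to a pseudo-junta of cost independent of $m$. This pseudo-junta has bounded influence, so by Lemma~\ref{lem:cube}(a) majority would be $1/5$-close to a Boolean function of boundedly many coordinates. That is false for large $m$.

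\begin{thebibliography}{99}
\small

\bibitem{AW15} R.~Adamczak and P.~Wolff, Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order, \emph{Probab. Theory Related Fields} 162 (2015).

\bibitem{AL20} V.~L.~Alev and L.~C.~Lau, Improved analysis of higher order random walks and applications, STOC 2020.

\bibitem{ALOV19} N.~Anari, K.~Liu, S.~Oveis Gharan and C.~Vinzant, Log-concave polynomials II: high-dimensional walks and an FPRAS for counting bases of a matroid, STOC 2019.

\bibitem{BHKL22} M.~Bafna, M.~Hopkins, T.~Kaufman and S.~Lovett, Hypercontractivity on high dimensional expanders, STOC 2022.

\bibitem{Bourgain02} J.~Bourgain, On the distribution of the Fourier spectrum of Boolean functions, \emph{Israel J. Math.} 131 (2002).

\bibitem{DS81} P.~Diaconis and M.~Shahshahani, Generating a random permutation with random transpositions, \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981).

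\bibitem{DDFH24} Y.~Dikstein, I.~Dinur, Y.~Filmus and P.~Harsha, Boolean function analysis on high-dimensional expanders, \emph{Combinatorica} 44 (2024).

\bibitem{DFH24} I.~Dinur, Y.~Filmus and P.~Harsha, Sparse juntas on the biased hypercube, \emph{TheoretiCS} (2024), Article 18.

\bibitem{EFF1} D.~Ellis, Y.~Filmus and E.~Friedgut, A quasi-stability result for dictatorships in $S_n$, \emph{Combinatorica} 35 (2015).

\bibitem{EFF2} D.~Ellis, Y.~Filmus and E.~Friedgut, A stability result for balanced dictatorships in $S_n$, \emph{Random Structures Algorithms} 46 (2015).

\bibitem{EFF3} D.~Ellis, Y.~Filmus and E.~Friedgut, Low-degree Boolean functions on $S_n$, with an application to isoperimetry, \emph{Forum Math. Sigma} 5 (2017).

\bibitem{EFP11} D.~Ellis, E.~Friedgut and H.~Pilpel, Intersecting families of permutations, \emph{J. Amer. Math. Soc.} 24 (2011).

\bibitem{Filmus21} Y.~Filmus, Boolean functions on $S_n$ which are nearly linear, \emph{Discrete Analysis} 2021:25.

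\bibitem{FKLM24} Y.~Filmus, G.~Kindler, N.~Lifshitz and D.~Minzer, Hypercontractivity on the symmetric group, \emph{Forum Math. Sigma} 12 (2024).

\bibitem{FM26} Y.~Filmus and D.~Minzer (communicators), On the proof of Friedgut's DNF conjecture, arXiv:2611.40054.

\bibitem{Friedgut98} E.~Friedgut, Boolean functions with low average sensitivity depend on few coordinates, \emph{Combinatorica} 18 (1998).

\bibitem{Friedgut99} E.~Friedgut, Sharp thresholds of graph properties, and the $k$-SAT problem, with an appendix by J.~Bourgain, \emph{J. Amer. Math. Soc.} 12 (1999).

\bibitem{GLL22} T.~Gur, N.~Lifshitz and S.~Liu, Hypercontractivity on high dimensional expanders, STOC 2022.

\bibitem{Hatami12} H.~Hatami, A structure theorem for Boolean functions with small total influences, \emph{Ann. of Math.} 176 (2012).

\bibitem{Hopkins25} M.~Hopkins, Hypercontractivity on HDX II: symmetrization and $q$-norms, STOC 2025.

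\bibitem{Hopkins26} M.~Hopkins, Toward a KKL theorem for any HDX, arXiv:2606.29449.

\bibitem{KL23} P.~Keevash and N.~Lifshitz, Sharp hypercontractivity for symmetric groups and its applications, arXiv:2307.15030.

\bibitem{KLLM24} P.~Keevash, N.~Lifshitz, E.~Long and D.~Minzer, Hypercontractivity for global functions and sharp thresholds, \emph{J. Amer. Math. Soc.} 37 (2024).

\bibitem{KKO18} G.~Kindler, N.~Kirshner and R.~O'Donnell, Gaussian noise sensitivity and Fourier tails, \emph{Israel J. Math.} 225 (2018), 71--109.

\bibitem{LM26} C.~Liu and B.~Meng, Bounded relative boundary implies narrow DNF approximation, arXiv:2609.00240.

\bibitem{ODonnell} R.~O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{Sagan} B.~Sagan, \emph{The Symmetric Group}, second edition, Springer, 2001.

\end{thebibliography}

\end{document}
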